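\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\rS}{{\rm S}}
\newcommand{\rL}{{\rm L}}
\newcommand{\CS}{{\rm CS}}
\newcommand{\CL}{{\rm CL}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\pl}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
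\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Uniqueness and universality of the symbol valued trace on parameter
dependent pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lesch and Pflaum constructed a trace $\TR$, with values in symbols modulo
polynomials, on pseudodifferential operators with a parameter in a cone.
They conjectured that its multiples are the only such traces which commute
with multiplication by the parameter and with differentiation in the
parameter. We prove this for every connected cone other than the real line.
No continuity is assumed, and their cohomological condition on the cone is
removed. For the real line the conjecture is false: the solutions form a
two--dimensional space, spanned by $\TR$ and its Hilbert transform.
We also compute the commutator space. On a connected manifold of dimension
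at least two it equals the kernel of $\TR$, so that every trace factors
through $\TR$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a closed connected manifold $M$ of dimension $n\ge1$ and a complex vector
bundle $E$ of positive rank over $M$. The traces on classical
pseudodifferential operators acting on sections of $E$ are well understood.
For $n\ge2$ they are the multiples of the residue of {\sc Wodzicki} \cite{Wod}
and {\sc Guillemin} \cite{Gui}. On operators of noninteger order there is the
canonical trace of {\sc Kontsevich} and {\sc Vishik} \cite{KV}. Its uniqueness
was proved by {\sc Maniccia}, {\sc Schrohe} and {\sc Seiler} \cite{MSS}; see
also \cite{Pay,Pon,LN}.

The subject of this paper is the algebra $\rL^*(M,E,\Gamma)$ of operators
which depend on a parameter $\mu$ in a connected cone $\Gamma\subset\R^p$,
together with its classical subalgebra $\CL^*(M,E,\Gamma)$. Let $\cA$ be
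either algebra, let $\rS^*(\Gamma)$ be the space of symbols on $\Gamma$, and
put $\cP=\C[\mu_1,\dots,\mu_p]$, $\pl_j=\pl/\pl\mu_j$. For a linear map
$\tau:\cA\to\rS^*(\Gamma)/\cP$ consider the conditions
\begin{enumerate}
\item[(i)] $\tau(AB)=\tau(BA)$;
\item[(ii)] $\tau(\pl_jA)=\pl_j\tau(A)$ for all $j$;
\item[(iii)] $\tau(A)$ is the class of $\mu\mapsto\tr A(\mu)$ whenever $A$ has
order $<-n$;
\item[(iv)] $\tau(\mu_jA)=\mu_j\tau(A)$ for all $j$.
\end{enumerate}
Building on work of {\sc Melrose} \cite{Mel} for $\Gamma=\R$, {\sc Lesch} and
{\sc Pflaum} \cite[Sec.~4]{LP} proved that, if $H^1_{\rm dR}(\Gamma)=0$,
exactly one map $\TR$ satisfies (i)--(iii), and that it satisfies (iv).
This trace underlies their higher eta--invariants and the divisor flows of
\cite{LMP}; for a survey see \cite{Les}.

Condition (iii) fixes $\tau$ on all operators of low order, and it is
conjectured in \cite[Sec.~4]{LP} that it is only a normalization: on
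$\CL^*(M,\Gamma)$, conditions (i), (ii) and (iv) should force $\tau=c\TR$.
The corresponding statement is proved there for maps from smoothing operators
to rapidly decreasing functions. We know of no later progress.

Our main result settles the conjecture. For every connected cone, with no
condition on $H^1_{\rm dR}(\Gamma)$, and for both algebras, $\TR$ exists
(Theorem \ref{T:exist}) and
\begin{equation}\label{E:main}
\bigl\{\tau\ \big|\ \tau\text{ satisfies (i), (ii), (iv)}\bigr\}=
\begin{cases}
\C\TR,&\Gamma\ne\R,\\
\C\TR\,\oplus\;\C\,H\circ\TR,&\Gamma=\R
\end{cases}
\end{equation}
(Theorems \ref{T:several} and \ref{T:one}). Here $H$ is the Hilbert transform,
which turns out to act on $\rS^*(\R)/\cP$. Thus the conjecture fails for the
cone of Melrose's suspended algebra, and for no other. It becomes true for
$\Gamma=\R$ as well if $\tau$ is required to send smoothing operators to
classes of integrable functions.

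For $p\ge2$ we prove more. Values in $C^\infty(\Gamma)/\cP$ may be allowed,
and (ii) may be dropped. If $n\ge2$, the maps on $\CL^*(M,E,\Gamma)$
satisfying (i) and (iv) are precisely
\[
\tau(A)=c\,\TR(A)+\res(A)\,g,\qquad c\in\cP,\quad g\in C^\infty(\Gamma)/\cP,
\]
where $\res(A)\in\cP$ is the residue of $A(\mu)$.

The first step towards these results is a description of all traces, whatever
their target. Let $[\cA,\cA]$ be the linear span of the commutators. For
$n\ge2$ we show that $\TR$ induces isomorphisms
\begin{align*}
\cA/[\cA,\cA]&\cong\rS^*(\Gamma)/\cP&&\text{for }\cA=\rL^*(M,E,\Gamma),\\
\cA/[\cA,\cA]&\cong\bigl(\CS^*(\Gamma)+\cP\log\br\mu\bigr)/\cP
&&\text{for }\cA=\CL^*(M,E,\Gamma)
\end{align*}
(Theorem \ref{T:comm}). Hence the method of \cite{LP}, composing $\TR$ with a
linear functional, yields every scalar trace. The first isomorphism also holds
on the circle, where the classical algebra has one further residue.

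Some of the tools are borrowed. The existence proof uses the Taylor
subtraction which is applied to star-shaped cones in \cite{LP}. The use of
commutators with coordinate functions, and the treatment of homogeneous
functions of $\xi$, follow the nonparametric theory \cite{FGLS,MSS,Pon}.
The localization by Hadamard's lemma in Proposition \ref{P:mult} is the one in
the partial result of \cite{LP}. It cannot be applied directly, because a
function modulo polynomials has no value at a point. We replace points by
spheres if $p\ge2$, and by nonzero frequencies if $p=1$.

\section{Review of cones, symbols and operators}

In this paper a \emph{cone} is a nonempty set $\Gamma\subset\R^p$, $p\ge1$,
which is invariant under positive dilations and is either
\begin{enumerate}
\item[(a)] a connected smooth $p$--dimensional submanifold of
$\R^p\setminus\{0\}$, possibly with boundary, or
\item[(b)] the closure of an open set.
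\end{enumerate}
This includes the connected cones of \cite{LP}. The interior $\Gamma^\circ$ is
dense in $\Gamma$. It is connected in case (a), but need not be in case (b).
A function belongs to $C^\infty(\Gamma)$ if it is smooth on $\Gamma^\circ$ and
all its derivatives extend continuously to $\Gamma$. For compact
$L\subset\Gamma$ put $L^c=\{t\mu\mid\mu\in L,\ t\ge1\}$. We write
$\br\mu=(1+|\mu|^2)^{1/2}$ and $\Z_+=\{0,1,\dots\}$, and we fix
$\mu_0\in\Gamma$, with $\mu_0=0$ in case (b).

\begin{lemma}\label{L:cone}
{\rm 1.} If $F\in C^\infty(\Gamma)$ is a polynomial on each component of
$\Gamma^\circ$, then $F\in\cP$. In particular this holds if all derivatives of
$F$ of some fixed order are polynomials.

{\rm 2.} Given a compact $L\subset\Gamma$ and $N\in\Z_+$, there are a compact
$L_1\subset\Gamma$ and a constant $C$ with the following property. If
$g\in C^\infty(\Gamma)$ and $\pl^\beta g(\mu_0)=0$ for $|\beta|<N$, then
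\[
|\pl^\beta g(\mu)|\le C\br\mu^{N-|\beta|}\max_{|\alpha|=N}\sup_{L_1^c}
|\pl^\alpha g|,\qquad\mu\in L^c,\ |\beta|\le N .
\]
\end{lemma}
\begin{proof}
1. Only case (b) needs an argument. Every component of $\Gamma^\circ$ is
dilation invariant and so has $0$ in its closure. Hence each of the
polynomials is the Taylor series of $F$ at $0$.

2. For a suitable $L_1$, every $\mu\in L^c$ is joined to $\mu_0$ by a path in
$L_1^c$ of length $O(\br\mu)$. In case (b) take the straight segment. In case
(a) the points of $L$ are joined to $\mu_0$ by paths of bounded length inside
a compact set, and these paths are continued radially. Now integrate
$N-|\beta|$ times along the path.
\end{proof}

The space $\rS^m(\R^n\times\Gamma)$ consists of the smooth functions $a$ with
\[
|\pl_\xi^\gamma\pl_\mu^\beta a(\xi,\mu)|\le
C_{\beta,\gamma,L}\,(1+|\xi|+|\mu|)^{m-|\beta|-|\gamma|},\qquad
\xi\in\R^n,\ \mu\in L^c,
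\]
for all $\beta,\gamma$ and all compact $L\subset\Gamma$. Such a symbol is
\emph{classical}, $a\in\CS^m(\R^n\times\Gamma)$, if $a\sim\sum_{j\ge0}a_{m-j}$
with $a_{m-j}\in\rS^{m-j}$ positively homogeneous of degree $m-j$ for
$|(\xi,\mu)|\ge1$. Homogeneity for large $|(\xi,\mu)|$ defines the same class.
Omitting $\xi$ gives $\rS^m(\Gamma)$ and $\CS^m(\Gamma)$.

Symbols which also depend smoothly on $x$ define the operator classes
$\rL^m(M,E,\Gamma)$ and $\CL^m(M,E,\Gamma)$. The kernels of the operators of
order $-\infty$ are smooth and decrease rapidly, with all derivatives, on each
$L^c$. A star denotes the linear span over all real orders. Everything below
remains valid if only integer orders are admitted. We treat two cases
simultaneously:
\begin{align*}
\text{the \emph{general case}:}&\quad\cA=\rL^*(M,E,\Gamma),&
\cS&=\rS^*(\R^n\times\Gamma),&\cX&=\rS^*(\Gamma);\\
\text{the \emph{classical case}:}&\quad\cA=\CL^*(M,E,\Gamma),&
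\cS&=\CS^*(\R^n\times\Gamma),&\cX&=\CS^*(\Gamma).
\end{align*}
A \emph{chart} is an open set $U\subset M$ with a diffeomorphism onto $\R^n$
and a trivialization of $E|_U$. For a matrix valued symbol $b(x,\xi,\mu)$ with
compact support in $x$ we put
\[
\bar b(\xi,\mu)=(2\pi)^{-n}\int\tr b(x,\xi,\mu)\,dx\ \in\cS .
\]
We use the following standard facts; see \cite{Shu}, \cite[Sec.~2]{LP} and
\cite[Sec.~3]{Les}.
\begin{enumerate}
\item[(F1)] $\cA$ is an algebra filtered by the order. It contains $\cP$ and
the differential operators independent of $\mu$. Each $\pl_j$ is a derivation
which lowers the order by one.
\item[(F2)] If $b$ is as above and $\psi\in C_c^\infty(U)$, then
$\Op(b)\psi\in\cA$. If $K\subset U$ is compact and the kernel of $A\in\cA$ is
supported in $K\times K$, then $A=\Op(b)$ for such a $b$, supported in
$x\in K$.
\item[(F3)] If $A$ has order $<-n$, then $A(\mu)$ is of trace class and
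$\pl_j\tr A=\tr\pl_jA$. If $b$ has order $<-n$ and $\psi=1$ near its
$x$--support, then $\tr\Op(b)\psi=\int\bar b\,d\xi$. If the orders of $A$ and
$B$ add up to less than $-n$, then $\tr[A,B]=0$.
\end{enumerate}
In the classical case each $A(\mu)$ is a classical operator and has a residue
\[
\res A(\mu)=(2\pi)^{-n}\int_M\int_{|\xi|=1}\tr\sigma_{-n}(A(\mu))\,d\xi\,dx,
\]
which vanishes on commutators \cite{Wod}. If $n=1$ we orient $M$. Then the
contributions $\res_\pm$ of $\xi=\pm1$ vanish on commutators separately
\cite{Wod}, and we put $\res'=\res_+-\res_-$. By convention, $\res=\res'=0$ in
the general case and $\res'=0$ if $n\ge2$.

\section{The trace $\TR$ on an arbitrary cone}

Following \cite{LP}, put $\tilde\rS^d(\Gamma)=\rS^d(\Gamma)$ for
$d\notin\Z_+$. For $d\in\Z_+$ let $\tilde\rS^d(\Gamma)$ consist of the
$f\in\bigcap_{\varepsilon>0}\rS^{d+\varepsilon}(\Gamma)$ with
$\pl^\alpha f\in\rS^{d-|\alpha|}(\Gamma)$ for $|\alpha|>d$.

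\begin{lemma}\label{L:I}
For $a\in\rS^m(\R^n\times\Gamma)$ there is $F\in\tilde\rS^{m+n}(\Gamma)$ with
\begin{equation}\label{E:I}
\pl^\alpha F(\mu)=\int\pl_\mu^\alpha a(\xi,\mu)\,d\xi,\qquad|\alpha|>m+n .
\end{equation}
\end{lemma}
\begin{proof}
Let $N$ be the least element of $\Z_+$ exceeding $m+n$, and put
\begin{equation}\label{E:taylor}
r(\xi,\mu)=a(\xi,\mu)-\sum_{|\alpha|<N}a_\alpha(\xi)(\mu-\mu_0)^\alpha,\qquad
a_\alpha=\pl_\mu^\alpha a(\cdot,\mu_0)/\alpha!\,.
\end{equation}
With $N_\beta=\max(N,|\beta|)$ we have
\begin{equation}\label{E:rem}
|\pl_\xi^\gamma\pl_\mu^\beta r(\xi,\mu)|\le
C\br\mu^{N_\beta-|\beta|}\br\xi^{m-N_\beta-|\gamma|},\qquad\mu\in L^c .
\end{equation}
For $|\beta|\ge N$ this follows from $\pl_\mu^\beta r=\pl_\mu^\beta a$, and for
$|\beta|<N$ it then follows from Lemma \ref{L:cone}. So $F=\int r\,d\xi$ is
smooth and satisfies \eqref{E:I}. The right hand side of \eqref{E:I} lies in
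$\rS^{m+n-|\alpha|}(\Gamma)$. If $N\ge1$, then $-1\le m+n-N<0$, and repeated
integration along rays gives $\pl^\beta F=O(\br\mu^{m+n-|\beta|})$ on $L^c$ for
$|\beta|<N$, with an extra logarithmic factor if $m+n=N-1$.
\end{proof}

By Lemma \ref{L:cone}, the validity of \eqref{E:I} for all large $|\alpha|$
determines $F$ modulo $\cP$. We denote its class by
$I(a)\in\rS^*(\Gamma)/\cP$. The map $I$ is linear, commutes with $\pl_j$ and,
by the Leibniz rule, with $\mu_j$, and it vanishes on
\[
\Div:=\pl_{\xi_1}\cS+\dots+\pl_{\xi_n}\cS .
\]

\begin{lemma}\label{L:low}
A linear map $\tau:\cA\to C^\infty(\Gamma)/\cP$ which satisfies {\rm(ii)} and
vanishes on operators of order $<-n$ is zero.
\end{lemma}
\begin{proof}
For large $|\alpha|$ we have $\pl^\alpha\tau(A)=\tau(\pl^\alpha A)=0$. Apply
Lemma \ref{L:cone}.
\end{proof}

\begin{theorem}\label{T:exist}
For every cone $\Gamma$ there is a unique linear map
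$\TR:\cA\to\rS^*(\Gamma)/\cP$ satisfying {\rm(ii)} and {\rm(iii)}. It satisfies
{\rm(i)} and {\rm(iv)}. If $A$ has order $m$, then $\TR(A)$ has a
representative in $\tilde\rS^{m+n}(\Gamma)$.
\end{theorem}
\begin{proof}
Uniqueness is Lemma \ref{L:low}. Choose finitely many smooth functions
$\varphi_i$, each compactly supported in a chart, with $\sum\varphi_i^2=1$.
Write $\varphi_iA\varphi_i=\Op(b_i)$ and put $\TR(A)=I(\sum\bar b_i)$. By (F3),
a function $F$ represents $\TR(A)$ if and only if
\[
\pl^\alpha F=\tr\pl^\alpha A\qquad\text{for all large }|\alpha| .
\]
This gives (ii), (iii) and (iv). For large $|\alpha|$, the Leibniz rule writes
$\pl^\alpha[A,B]$ as a sum of commutators whose orders add up to less than
$-n$. This gives (i). The last assertion is Lemma \ref{L:I}.
\end{proof}

\section{Commutators in $\rL^*(M,E,\Gamma)$ and $\CL^*(M,E,\Gamma)$}

We first compute $\cS/\Div$. Choose a smooth function $[\mu]\ge1$ on $\R^p$
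with $[\mu]=|\mu|$ for $|\mu|\ge2$. Choose a smooth radial function $\chi$ on
$\R^n$ which equals $0$ for $|\xi|\le1$ and $1$ for $|\xi|\ge2$. Then
\[
\kappa(\xi,\mu)=\chi(\xi/[\mu])
\]
is a symbol of order $0$, homogeneous for large $|(\xi,\mu)|$. On its support
$|\xi|$ is comparable to $1+|\xi|+|\mu|$. Hence $\kappa b\in\cS$ if $b(\xi)$
is smooth and homogeneous on $\R^n\setminus\{0\}$, and, in the general case,
if $b\in\rS^*(\R^n)$. Let $\omega_n$ be the volume of the unit sphere of
$\R^n$, with $\omega_1=2$. We introduce the symbols
\[
e=\frac1{\omega_n}\dv_\xi\Bigl(\kappa\frac\xi{|\xi|^n}\Bigr),\qquad
\ell=\frac\kappa{\omega_n|\xi|^n},\qquad
\ell'=\frac\kappa{2\xi}\quad(\text{if }n=1).
\]
Note that $e\in\Div$, and that $e=[\mu]^{-n}\phi(\xi/[\mu])$ with
$\phi\in C_c^\infty(\R^n)$, $\int\phi=1$. For $R\ge2[\mu]$ the integral of
$\ell$ over $|\xi|\le R$ is $\log(R/[\mu])$ plus a constant, and $\ell'$ is odd
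in $\xi$. Therefore
\begin{equation}\label{E:Il}
I(\ell)=-\log[\mu],\qquad I(\ell')=0 .
\end{equation}

We call $a\in\cS$ \emph{inner} if, for some $R$, it vanishes for
$|\xi|\ge R[\mu]$. We shall use the Poincar\'e lemma with compact supports in
the following form, which is proved by integrating one variable at a time.
On the smooth functions supported in a fixed cube of $\R^n$ there are
continuous linear operators $G_1,\dots,G_n$ such that
\begin{equation}\label{E:poincare}
g=\dv(G_1g,\dots,G_ng)\qquad\text{whenever }\int g=0 .
\end{equation}

\begin{lemma}\label{L:inner}
If $f\in\cX$, then $fe$ is inner and $I(fe)=f$ modulo $\cP$. If $a$ is inner,
then $f=\int a\,d\xi$ lies in $\cX$ and $a-fe\in\Div$.
\end{lemma}
\begin{proof}
On the support of an inner symbol, $[\mu]$ is comparable to $1+|\xi|+|\mu|$.
So the substitution $\tilde a(\eta,\mu)=[\mu]^na([\mu]\eta,\mu)$ identifies
inner symbols with symbols in $\mu$ whose values are smooth functions of $\eta$
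supported in a fixed compact set. It preserves classicality and the integral,
and it takes $fe$ to $f\phi$. This proves all but the last assertion. For that
one, \eqref{E:poincare} gives $a-fe=\sum_j\pl_{\xi_j}b_j$ with the inner symbols
$b_j(\xi,\mu)=[\mu]^{1-n}\,G_j(\tilde a-f\phi)(\xi/[\mu],\mu)$.
\end{proof}

\begin{prop}\label{P:normal}
Every $a\in\cS$ is congruent modulo $\Div$ to a symbol
\[
fe+P\ell+P'\ell',\qquad f\in\cX,\quad P,P'\in\cP .
\]
The second term is needed only in the classical case, and the third only in
the classical case with $n=1$.
\end{prop}
\begin{proof}
Let $\cN$ be the sum of $\Div$ and the space of inner symbols. It is a
$\cP$--module. By Lemma \ref{L:inner} it suffices to work modulo $\cN$, and
since $(1-\kappa)a$ is inner we may replace $a$ by $\kappa a$. If $V$ is a
vector field in $\xi$, defined for $|\xi|\ge1$, then
\begin{equation}\label{E:N}
\kappa V_1,\dots,\kappa V_n,\ \kappa\dv_\xi V\in\cS\quad\Longrightarrow\quad
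\kappa\dv_\xi V\in\cN,
\end{equation}
because $\dv_\xi(\kappa V)-\kappa\dv_\xi V$ is inner.

\emph{Radial integration.} Let $N\in\Z_+$, $N>m+n$. Suppose that $r$ is smooth
and satisfies \eqref{E:rem} for $|\xi|\ge1$. Put
\[
Kr(\xi,\mu)=-\int_1^\infty t^{n-1}r(t\xi,\mu)\,dt,\qquad|\xi|\ge1 .
\]
Since $\int_1^\infty t^{n-1+m-N_\beta}dt<\infty$, the function $Kr$ again
satisfies \eqref{E:rem}. On the support of $\kappa$ we have
$\br\mu\le C|\xi|$, so $\kappa r$ and $\kappa Kr$ belong to
$\rS^m(\R^n\times\Gamma)$. Moreover
\begin{equation}\label{E:K}
\dv_\xi(\xi\,Kr)=-\int_1^\infty\frac d{dt}\bigl(t^nr(t\xi,\mu)\bigr)dt=r .
\end{equation}
If $r$ is homogeneous in $(\xi,\mu)$, then so is $Kr$.

\emph{The general case.} Let $a$ have order $m$, where we may assume $m\ge0$,
and decompose $a$ as in \eqref{E:taylor}. Then $\kappa r\in\cN$ by \eqref{E:N}
and \eqref{E:K}. Further,
\[
a_\alpha=\dv(\xi v_\alpha),\qquad
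v_\alpha(\xi)=\int_0^1t^{n-1}a_\alpha(t\xi)\,dt .
\]
The inequalities $t\br\xi\le\br{t\xi}\le\br\xi$ show that
$v_\alpha\in\rS^m(\R^n)$. So $\kappa a_\alpha\in\cN$, and hence
$\kappa a\in\cN$.

\emph{The classical case.} Suppose first that $a\in\CS^m$ with $m<-n$. Then
$K$ can be applied, with $N=0$, to each homogeneous term and each remainder in
the expansion of $a$. Thus $\kappa Ka\in\CS^m$ and $\kappa a\in\cN$.

It remains to treat a single symbol $h\in\rS^m$ which is homogeneous of degree
$m$ for $|(\xi,\mu)|\ge1$. To preserve homogeneity we expand it at the vertex
of $\Gamma$. For $|\xi|\ge1$, $\mu\in L$ and $0<t\le1$,
\[
|(\pl_\xi^\gamma\pl_\mu^\beta h)(\xi,t\mu)|
=t^{m-|\beta|-|\gamma|}|(\pl_\xi^\gamma\pl_\mu^\beta h)(\xi/t,\mu)|
\le C|\xi|^{m-|\beta|-|\gamma|}.
\]
Hence $(\pl_\mu^\alpha h)(\xi,t\mu)/\alpha!$ and its $\xi$--derivatives are
Lipschitz in $t$ and converge as $t\to0$. The gradient of this function with
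respect to $\mu$ is $O(t)$ and $\Gamma$ is connected, so the limit
$h_\alpha(\xi)$ does not depend on $\mu$. It is smooth and homogeneous of
degree $m-|\alpha|$. Let $N>m+n$. By Taylor's formula on the segment from $0$
to $\mu$, the homogeneous function
\[
r=h-\sum_{|\alpha|<N}h_\alpha(\xi)\mu^\alpha
\]
satisfies \eqref{E:rem} for $|\xi|\ge1$. So $\kappa r$ and $\kappa Kr$ are
classical, and $\kappa r\in\cN$.

We are left with the terms $\kappa b$, where $b=h_\alpha$ is homogeneous in
$\xi$, of degree $d$ say. If $d\ne-n$, then $b=\dv(\xi b)/(d+n)$. If $d=-n$ and
$n\ge2$, we subtract a multiple of $|\xi|^{-n}$ so that $b$ has mean zero on
the unit sphere. We can then solve $\Delta_Sq=b$ on the sphere, which gives
$b=\Delta\bigl(|\xi|^{2-n}q(\xi/|\xi|)\bigr)$. In both situations \eqref{E:N}
applies. If $d=-n$ and $n=1$, then $\kappa b$ is a linear combination of $\ell$
and $\ell'$.
\end{proof}

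Now we pass to operators. Let $\cC\subset[\cA,\cA]$ be the span of the
commutators $[D,B]$, where $B\in\cA$ and $D$ is a differential operator of
order $\le1$ independent of $\mu$. The operators $\mu_j$ and $\pl_j$ act on
$\cA/\cC$.

\begin{lemma}\label{L:local}
For each chart $U$ there is a surjective linear map $\Theta_U:\cS\to\cA/\cC$
such that $\Theta_U(\bar b)$ is the class of $\Op(b)\psi$ whenever
$\psi\in C_c^\infty(U)$ equals $1$ near the $x$--support of $b$. It commutes
with $\mu_j$ and $\pl_j$, vanishes on $\Div$, and satisfies
$\TR\circ\,\Theta_U=I$.
\end{lemma}
\begin{proof}
If $\psi_0\in C_c^\infty(U)$ vanishes near the $x$--support of $b$, choose
$\theta\in C_c^\infty(U)$ with $\theta b=b$ and $\theta\psi_0=0$. Then
$\Op(b)\psi_0=[\theta,\Op(b)\psi_0]\in\cC$. So the class $\{b\}$ of
$\Op(b)\psi$ does not depend on $\psi$. Let $\psi_1\in C_c^\infty(U)$ equal $1$
near $\supp\psi$, and let $C$ be a constant matrix. Then
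\begin{align*}
[\psi_1x_j,\Op(b)\psi]&=i\Op(\pl_{\xi_j}b)\psi,\\
[\psi_1\pl_{x_j},\Op(b)\psi]&=\Op(\pl_{x_j}b)\psi+\Op(b)(\pl_{x_j}\psi),\\
[\psi_1C,\Op(b)\psi]&=\Op([C,b])\psi .
\end{align*}
Thus $\{\pl_{\xi_j}b\}=\{\pl_{x_j}b\}=\{[C,b]\}=0$. The traceless part of $b$
is a sum of commutators with constant matrices. Together with
\eqref{E:poincare} in the variable $x$, this shows that $\bar b=0$ implies
$\{b\}=0$. Every $a\in\cS$ equals $\bar b$ for $b=\theta(x)a\cdot{\rm id}$,
where $\theta$ is suitably normalized and may be supported in any given
nonempty open subset of $U$. This defines $\Theta_U$. By (F3), it has all the
stated properties except possibly surjectivity.

If $U'$ is a chart meeting $U$, we may take $\theta$ and $\psi$ supported in
$U\cap U'$. Then (F2) gives $\Theta_U(\cS)\subset\Theta_{U'}(\cS)$. Since $M$
is connected, all the maps $\Theta_U$ have the same range. Finally, with
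$\varphi_i$ as in the proof of Theorem \ref{T:exist},
\[
A=\sum\varphi_iA\varphi_i+\sum[\varphi_i,\varphi_iA],
\]
so this range is $\cA/\cC$.
\end{proof}

Fix a chart $U$, positively oriented if $n=1$. Put $\Theta=\Theta_U$ and
\[
J:\cX\longrightarrow\cA/\cC,\qquad Jf=\Theta(fe).
\]
The symbol $f\pl_je$ is inner and has integral zero, so it lies in $\Div$.
Hence $J$ commutes with $\pl_j$ as well as with $\mu_j$. We have
$J(\cP)=0$, because $e\in\Div$, and $\TR(Jf)=f$ modulo $\cP$.

\begin{theorem}\label{T:comm}
For every $A\in\cA$ the functions $\res A$ and $\res'A$ are polynomials, and
there is $f\in\cX$ such that
\begin{gather}
A+\cC=Jf+(\res A)\,\Theta(\ell)+(\res'A)\,\Theta(\ell'),\label{E:nf}\\
\TR(A)=f-(\res A)\log[\mu]\mod\cP .\label{E:TRnf}
\end{gather}
Terms containing a residue which is zero by convention are to be omitted.
Furthermore,
\[
[\cA,\cA]=\cC=\ker\TR\,\cap\,\ker\res' .
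\]
The range of $\TR$ is $\rS^*(\Gamma)/\cP$ in the general case and
$(\CS^*(\Gamma)+\cP\log\br\mu)/\cP$ in the classical case. In the classical
case with $n=1$, $\res'$ induces an isomorphism $\ker\TR/\cC\to\cP$. In all
other cases $\TR$ is injective on $\cA/[\cA,\cA]$.
\end{theorem}
\begin{proof}
By Lemma \ref{L:local} and Proposition \ref{P:normal}, the class of $A$ is
$Jf+P\Theta(\ell)+P'\Theta(\ell')$. For fixed $\mu$ the symbol $fe$ has compact
support in $\xi$, while $\ell=|\xi|^{-n}/\omega_n$ and $\ell'=1/(2\xi)$ for
large $|\xi|$. Hence $P=\res A$ and $P'=\res'A$. This proves \eqref{E:nf}, and
\eqref{E:TRnf} follows from \eqref{E:Il}.

Clearly $\cC\subset[\cA,\cA]\subset\ker\TR\cap\ker\res'$. Conversely, let
$\TR(A)=0$. In the classical case, \eqref{E:TRnf} gives
$P\log[\mu]\in\CS^*(\Gamma)$. If $P\ne0$, then along some ray $t\mapsto t\mu$
in $\Gamma^\circ$ this function is asymptotic to $ct^k\log t$ with $c\ne0$.
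That is impossible for a function with an expansion in pure powers of $t$.
So in both cases $P=0$ and $f\in\cP$, and the class of $A$ is
$P'\Theta(\ell')$. It vanishes if $\res'A=0$.

The remaining assertions follow because $f$, and $P,P'$ where they occur, can
be prescribed freely, and because $\log\br\mu-\log[\mu]$ is a classical symbol.
\end{proof}

\begin{remark}
1. It is asked in \cite[Sec.~4]{LP} whether every classical $A$ is a sum of
commutators and an operator of order $-\infty$, and a negative answer is
suspected. Each $f\in\rS^{-\infty}(\Gamma)$ is the trace of $f\Pi$, with $\Pi$
a smoothing projection of rank one. So Theorem \ref{T:comm} gives the exact
criterion: $\TR(A)$ must have a representative in $\rS^{-\infty}(\Gamma)$, and
$\res'A$ must vanish.

2. By \eqref{E:nf}, the class of an operator of order $<-n$ lies in $J(\cX)$.
Hence, by Lemma \ref{L:low}, two maps satisfying (i) and (ii) coincide as soon
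as their compositions with $J$ coincide.\label{R:J}
\end{remark}

\section{Tracial maps for several parameters}

Throughout this section $p\ge2$. If $\tau$ satisfies (i) and (iv), then
$\tau\circ J$ is a $\cP$--linear map into functions modulo polynomials. We
show that such a map is a multiplication operator.

\begin{lemma}\label{L:sphere}
Let $V\subset\R^p$ be open and connected, and let $F\in C^\infty(V)$. Suppose
that on the boundary of each closed ball in $V$ the function $F$ agrees with
some polynomial, of unrestricted degree. Then $F$ is a polynomial.
\end{lemma}
\begin{proof}
Let $O$ be the open set of pairs $(y,R)$, $R>0$, with
$\overline{B(y,R)}\subset V$. Let $O_k\subset O$ be the set where
$\omega\mapsto F(y+R\omega)$ lies in the space $\cP_k(S^{p-1})$ of restrictions
of polynomials of degree $\le k$ to the unit sphere. This space has finite
dimension, so $O_k$ is closed in $O$. By Baire's theorem some $O_k$ has an
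interior point, which after a translation is $(0,R_0)$. Differentiating with
respect to $y$, we find $\varepsilon>0$ such that
\begin{equation}\label{E:shell}
(\pl^\alpha F)(R\,\cdot)\in\cP_k(S^{p-1})\qquad
\text{for all }\alpha\text{ and }|R-R_0|<\varepsilon .
\end{equation}
Let $Z$ be the shell $\bigl||\mu|-R_0\bigr|<\varepsilon$. Fix $j$, choose
$j'\ne j$, and put $z=\mu_j+i\mu_{j'}$. Expand functions on $Z$ into Fourier
modes for the rotations $z\mapsto e^{i\vartheta}z$. By \eqref{E:shell}, every
derivative of $F$ contains only the modes $-k,\dots,k$. But $\pl_{\bar z}$
raises each mode by one and $\pl_z$ lowers it by one. Therefore
\[
\pl_{\bar z}^{2k+1}F=\pl_z^{2k+1}F=0\quad\text{on }Z .
\]
Since $\pl_j=\pl_z+\pl_{\bar z}$, we get $\pl_j^{4k+1}F=0$ on $Z$ for every
$j$. So $F$ is a polynomial on some ball.

Subtracting this polynomial, we may assume that the interior $V_0$ of the zero
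set of $F$ is nonempty. Let $y\in V\cap\overline{V_0}$ and
$B(y,3\delta)\subset V$. Pick $y_0\in V_0\cap B(y,\delta)$. For any other
$y_1\in B(y,\delta)$, the sphere with diameter $[y_0,y_1]$ bounds a closed ball
in $V$. This sphere is connected, and on it $F$ is real analytic and vanishes
near $y_0$. Hence $F(y_1)=0$. Thus $y\in V_0$, and $V_0=V$ by connectedness.
\end{proof}

\begin{prop}\label{P:mult}
Let $\Omega$ be a component of $\Gamma^\circ$ and let
$T:\cX\to C^\infty(\Omega)/\cP$ be $\cP$--linear. Then there is
$c\in C^\infty(\Omega)$ such that $Tf=cf|_\Omega$ modulo $\cP$ for all
$f\in\cX$.
\end{prop}
\begin{proof}
We first show that every $\cP$--linear $T$ has the following property.
\begin{equation}\label{E:loc}
\begin{gathered}
\text{If $f\in\cX$ vanishes on a connected open set $V\subset\Omega$,}\\
\text{then $Tf$ is a polynomial on $V$.}
\end{gathered}
\end{equation}
Let $\Sigma$ be the boundary of a closed ball in $V$, with equation
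$q(\mu)=|\mu-y|^2-R^2=0$. Since $f$ vanishes near $\Sigma$ and $1/q$ is a
classical symbol away from $\Sigma$, we have $f/q\in\cX$. So $Tf=q\,T(f/q)$,
and any representative of $Tf$ agrees with a polynomial on $\Sigma$. Lemma
\ref{L:sphere} gives \eqref{E:loc}.

If $f$ is supported in a closed ball $B\subset\Omega$, then $\Omega\setminus B$
is connected, because $p\ge2$. By \eqref{E:loc}, $Tf$ has a representative
supported in $B$. Using a partition of unity, we see that for every
$f\in C_c^\infty(\Omega)\subset\cX$ the class $Tf$ has a representative
$T_0f\in C_c^\infty(\Omega)$. It is unique, so $T_0$ is $\cP$--linear.

If $f\in C_c^\infty(\Omega)$ and $f(y)=0$, then $f=\sum(\mu_j-y_j)f_j$ with
$f_j\in C_c^\infty(\Omega)$, and hence $T_0f(y)=0$. Therefore $T_0f=cf$ for a
function $c$ on $\Omega$. It is smooth, since $c=T_0\theta$ wherever
$\theta\in C_c^\infty(\Omega)$ equals $1$.

The map $T'f=Tf-cf$ is $\cP$--linear and vanishes on $C_c^\infty(\Omega)$.
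Let $f\in\cX$, and let $\theta\in C_c^\infty(\Omega)$ equal $1$ on a ball.
By \eqref{E:loc}, $T'f=T'((1-\theta)f)$ is a polynomial on this ball. So $T'f$
is locally a polynomial on the connected set $\Omega$, that is, $T'f=0$.
\end{proof}

\begin{theorem}\label{T:several}
Let $\Gamma\subset\R^p$ be a cone with $p\ge2$. A linear map
$\tau:\cA\to C^\infty(\Gamma)/\cP$ satisfies {\rm(i)} and {\rm(iv)} if and only
if
\begin{equation}\label{E:class}
\tau(A)=c\,\TR(A)+(\res A)\,g+(\res'A)\,g'
\end{equation}
with $c\in\cP$ and $g,g'\in C^\infty(\Gamma)/\cP$. It satisfies {\rm(i)},
{\rm(ii)} and {\rm(iv)} if and only if $\tau=c\TR$ with $c\in\C$.
\end{theorem}
\begin{proof}
The maps listed have the stated properties. Conversely, let $\tau$ satisfy (i)
and (iv), and put $T=\tau\circ J$. On each component $\Omega$ of
$\Gamma^\circ$, Proposition \ref{P:mult} gives $Tf=c_\Omega f$ modulo $\cP$.
Since $J1=0$, each $c_\Omega$ is a polynomial.

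Suppose that $\Omega'$ is another component. Then $\Gamma$ is of type (b).
Let $f$ have compact support and equal $\exp(\mu_1)$ near $0$. We compute the
Taylor series at $0$ of a representative of $Tf$, once from $\Omega$ and once
from $\Omega'$. It follows that $(c_\Omega-c_{\Omega'})\exp(\mu_1)$ is a
polynomial, so $c_\Omega=c_{\Omega'}$. By Lemma \ref{L:cone} there is thus a
single $c\in\cP$ with $Tf=cf$ in $C^\infty(\Gamma)/\cP$ for all $f\in\cX$.

The map $\tau-c\TR$ is $\cP$--linear and vanishes on $J(\cX)$. Now \eqref{E:nf}
gives \eqref{E:class}, where $g$ and $g'$ are the values of this map on
$\Theta(\ell)$ and $\Theta(\ell')$.

If $\tau$ also satisfies (ii), then $T$ commutes with $\pl_j$. So
$(\pl_jc)f\in\cP$ for every $f\in C_c^\infty(\Gamma^\circ)$, and $c$ is
constant. By Remark \ref{R:J}, $\tau=c\TR$.
\end{proof}

\section{Tracial maps for one parameter and the Hilbert transform}

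Now let $p=1$ and $\pl=d/d\mu$. Up to a reflection, $\Gamma$ is $\R$,
$[0,\infty)$ or $(0,\infty)$. For $f\in\rS^*(\R)$ the Fourier transform
$\hat f(t)=\int e^{-it\mu}f(\mu)\,d\mu$ is a tempered distribution. It is
smooth for $t\ne0$, because $(it)^N\hat f$ is the Fourier transform of
$\pl^Nf$. It vanishes for all $t\ne0$ exactly when $f\in\cP$. So an element of
$\rS^*(\R)/\cP$ is determined by the function $\hat f$ on $\R\setminus\{0\}$.
On these functions $\pl$ acts as $it$ and $\mu$ acts as $i\pl_t$.

\begin{lemma}\label{L:H}
There is a linear operator $H$ on $\rS^*(\R)/\cP$ with
$\widehat{Hf}(t)=-i\sgn(t)\hat f(t)$ for $t\ne0$. It commutes with $\mu$ and
$\pl$.
\end{lemma}
\begin{proof}
The Hilbert transform $H_0$ on $L^2(\R)$ commutes with translations and with
positive dilations, hence with their generators. If $f\in\rS^{-1}(\R)$, it
follows that
\[
\pl^j(\mu\pl)^kH_0f=H_0\,\pl^j(\mu\pl)^kf\in L^2(\R)\qquad\text{for all }j,k .
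\]
By Sobolev's inequality these functions are bounded, so $H_0f\in\rS^0(\R)$.
For arbitrary $f\in\rS^*(\R)$ choose $N$ with $\pl^Nf\in\rS^{-1}(\R)$. An
$N$--fold primitive of $H_0\pl^Nf$ lies in $\rS^N(\R)$ and has the required
Fourier transform for $t\ne0$. Linearity and the commutation relations can be
read off on the Fourier side, where $\sgn t$ is locally constant.
\end{proof}

\begin{prop}\label{P:line}
Let $\Gamma=\R$, and let $T:\cX\to\rS^*(\R)/\cP$ be linear and commute with
$\mu$ and $\pl$. Then there are $c_0,c_1\in\C$ with $Tf=c_0f+c_1Hf$ for all
$f\in\cX$.
\end{prop}
\begin{proof}
Fix $t\ne0$. We claim that every $f\in\cX$ with $\hat f(t)=0$ lies in
$(\pl-it)\cX$. Let $u_0\in\cX$ be an asymptotic sum of
$-\sum_{k\ge0}(it)^{-k-1}\pl^kf$. Then $f_0=f-(\pl-it)u_0$ is a Schwartz
function with $\hat f_0(t)=0$. Hence $\hat f_0(s)/(i(s-t))$ is the Fourier
transform of a Schwartz function $u_1$, and $f=(\pl-it)(u_0+u_1)$.

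Since $T$ commutes with $\pl-it$, it follows that $\hat f(t)=0$ implies
$\widehat{Tf}(t)=0$. Let $g$ be a Gaussian and put $c=\widehat{Tg}/\hat g$.
This is a smooth function on $\R\setminus\{0\}$, and
$\widehat{Tf}(t)=c(t)\hat f(t)$ for all $f\in\cX$. The relation
$T(\mu g)=\mu Tg$ reads $c\,\pl_t\hat g=\pl_t(c\hat g)$. So $c$ is constant on
each of the two half-lines, which is the assertion.
\end{proof}

On a half-line we use the Fourier transform in the square root of the
parameter. Only one constant appears, because the functions involved are even.

\begin{prop}\label{P:half}
Let $\Gamma=[0,\infty)$ or $(0,\infty)$, and let $T:\cX\to\rS^*(\Gamma)/\cP$ be
linear and commute with $\mu$ and $\pl$. Then there is $c\in\C$ with $Tf=cf$
for all $f\in\cX$.
\end{prop}
\begin{proof}
Fix $y\in\Gamma$. For $f\in\rS^*(\Gamma)$ put $f_y(s)=f(y+s^2)$. This is an even
element of $\rS^*(\R)$. Its Fourier transform vanishes for all $t>0$ if and
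only if $f$ is a polynomial on $[y,\infty)$. The operator
\[
D_y=4(\mu-y)\pl^2+2\pl
\]
lowers the order by one and satisfies $(D_yf)_y=\pl_s^2f_y$. In particular the
functional $f\mapsto\widehat{f_y}(t)$, $t>0$, vanishes on the range of
$D_y+t^2$. We claim that conversely
\begin{equation}\label{E:solve}
f\in\cX,\quad\widehat{f_y}(t)=0\quad\Longrightarrow\quad f\in(D_y+t^2)\cX .
\end{equation}
Let $u_0\in\cX$ be an asymptotic sum of $\sum_{k\ge0}(-1)^kt^{-2k-2}D_y^kf$.
Replacing $f$ by $f-(D_y+t^2)u_0$, we may assume $f\in\rS^{-\infty}(\Gamma)$.
With $z=\mu-y$ and $C=t^{-1}\int_0^\infty\sin(t\sigma)f_y(\sigma)\,d\sigma$ put
\[
u(\mu)=C\cos(t\sqrt z)+z\int_0^1
\frac{\sin\bigl((1-\vartheta)t\sqrt z\bigr)}{t\sqrt z}\,
f(y+\vartheta^2z)\,d\vartheta .
\]
The trigonometric factors are entire functions of $z$, so
$u\in C^\infty(\Gamma)$. For $s\ge0$ we have, as long as the argument of $u$
lies in $\Gamma$,
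\begin{align*}
u(y+s^2)&=C\cos(ts)+\frac1t\int_0^s\sin\bigl(t(s-\sigma)\bigr)
f(y+\sigma^2)\,d\sigma,\\
u(y-s^2)&=C\cosh(ts)-\frac1t\int_0^s\sinh\bigl(t(s-\sigma)\bigr)
f(y-\sigma^2)\,d\sigma .
\end{align*}
Under $\mu=y\pm s^2$ the operator $D_y$ becomes $\pm\pl_s^2$. Hence
$(D_y+t^2)u=f$ on all of $\Gamma$. By hypothesis
$\int_0^\infty\cos(t\sigma)f_y(\sigma)\,d\sigma=0$. Together with the choice of
$C$ this turns the first formula into
\[
u(y+s^2)=\frac1t\int_0^\infty\sin(t\sigma)f_y(s+\sigma)\,d\sigma .
\]
So $u\in\rS^{-\infty}(\Gamma)\subset\cX$, and \eqref{E:solve} is proved.

Since $T$ commutes with $D_y+t^2$, we conclude that
\[
\widehat{(Tf)_y}(t)=c_y(t)\,\widehat{f_y}(t),\qquad f\in\cX,\ t>0,
\]
for some function $c_y$. Take $g(\mu)=\exp(-\mu)$. Then $g_y$ is a Gaussian, so
$c_y$ is smooth. The operator $2(\mu-y)\pl$ commutes with $T$. It corresponds
to $s\pl_s$, and thus to $-\pl_t\circ t$ on the Fourier side. Hence
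$\pl_t(t\,c_y\widehat{g_y})=c_y\,\pl_t(t\,\widehat{g_y})$, and $c_y$ is a
constant.

Therefore $Tf-c_yf$ is a polynomial on $[y,\infty)$ for every $f\in\cX$. Taking
$f=g$ shows that $c=c_y$ does not depend on $y$. So $Tf-cf$ is a polynomial on
every $[y,\infty)\subset\Gamma$, hence on $\Gamma$.
\end{proof}

\begin{theorem}\label{T:one}
Let $p=1$ and let $\tau:\cA\to\rS^*(\Gamma)/\cP$ be linear.
\begin{enumerate}
\item[\rm1.] If $\Gamma$ is a half-line, then $\tau$ satisfies {\rm(i)},
{\rm(ii)} and {\rm(iv)} if and only if $\tau=c\TR$ with $c\in\C$.
\item[\rm2.] If $\Gamma=\R$, then $\tau$ satisfies {\rm(i)}, {\rm(ii)} and
{\rm(iv)} if and only if
\[
\tau=c_0\TR+\,c_1\,H\circ\TR,\qquad c_0,c_1\in\C .
\]
The two maps on the right are linearly independent. We have $c_1=0$ if and
only if $\tau(A)$ has an integrable representative for every $A$ of order
$-\infty$.
\end{enumerate}
\end{theorem}
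\begin{proof}
The maps listed satisfy (i), (ii) and (iv) by Theorem \ref{T:exist} and Lemma
\ref{L:H}. Conversely, if $\tau$ satisfies these conditions, then
$T=\tau\circ J$ commutes with $\mu$ and $\pl$. By Propositions \ref{P:half} and
\ref{P:line}, $T$ is also the composition of $J$ with one of the listed maps.
By Remark \ref{R:J}, $\tau$ equals that map.

Let $\Gamma=\R$ and $A(\mu)=g(\mu)\Pi$, where $g$ is a Gaussian and $\Pi$ is a
smoothing projection of rank one. The Fourier transform of $\tau(A)$ is
$(c_0-ic_1\sgn t)\,\hat g(t)$ for $t\ne0$. It vanishes only if $c_0=c_1=0$,
which proves the linear independence. If $c_1\ne0$, it has a jump at $t=0$, so
$\tau(A)$ has no integrable representative. If $c_1=0$, then by (iii) every
operator of order $-\infty$ is mapped to the class of a Schwartz function.
\end{proof}

Theorems \ref{T:several} and \ref{T:one} together prove \eqref{E:main}.

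\begin{remark}
1. None of the three conditions in \eqref{E:main} can be omitted. The map
$\mu_1\TR$ satisfies (i) and (iv), and $\pl_1\TR$ satisfies (i) and (ii). For
nonconstant $\varphi\in C^\infty(M)$ the map $A\mapsto\TR(\varphi A)$ satisfies
(ii) and (iv). However, our proofs use (i) only in the form $\tau(\cC)=0$, that
is, for commutators with differential operators of order $\le1$ which do not
depend on $\mu$.

2. If $M$ has several components, the off-diagonal blocks of an operator are
commutators with locally constant functions. The results then apply to each
component separately, with constants depending on the component.
\end{remark}

\end{document}
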